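\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{question}{Question}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The best constant in a comparison of hyperbolic densities]{On the best constant in the comparison of a plane domain with twice punctured planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C$ be a domain with at least two boundary points and let $\lambda_\Omega$ be its hyperbolic density. Let $\sigma_\Omega(z)$ be the supremum of the densities at $z$ of the domains $\C\setminus\{a,b\}$ with $a,b\in\partial\Omega$. Then $\sigma_\Omega\le\lambda_\Omega$. Sugawa and Vuorinen, making a theorem of Gardiner and Lakic explicit, showed that $\lambda_\Omega\le C\sigma_\Omega$ with $C=10.33$, and Betsakos lowered the constant to $8.27$. We prove that the best constant is
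\[
\frac{\Gamma(1/4)^4}{4\pi^2}=4.3768\ldots
\]
and that it is attained only at the center of a disk. No assumption is made on the connectivity of $\Omega$. We also prove that the best constant in the corresponding inequality for the Teichm\"uller density is half of this number.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We determine how much of the hyperbolic metric of a plane domain can be recovered from pairs of its boundary points. A domain $\Omega\subset\C$ is \emph{hyperbolic} if its boundary $\partial\Omega$, taken in $\C$, has at least two points. We denote its hyperbolic density by $\lambda_\Omega$, normalized so that $\lambda_\D(z)=1/(1-|z|^2)$ in the unit disk $\D$. For $a\ne b$ we write $\lambda_{a,b}=\lambda_{\C\setminus\{a,b\}}$, and we set
\[
\sigma_\Omega(z)=\sup\{\lambda_{a,b}(z):a,b\in\partial\Omega,\ a\ne b\},\qquad z\in\Omega .
\]
Domain monotonicity gives $\sigma_\Omega\le\lambda_\Omega$. This is the standard way to estimate $\lambda_\Omega$ from below, since $\lambda_{0,1}$ is well understood (see \cite{He}, \cite{Je}, \cite{LVV}, \cite{SoV}). The sharp estimates for $\lambda_{0,1}$ involve the number
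\[
C_0=\frac{1}{2\lambda_{0,1}(-1)}=\frac{\Gamma(1/4)^4}{4\pi^2}=4.3768\ldots .
\]

Beardon and Pommerenke \cite{BP} combined this lower bound with an upper bound coming from annuli, and so determined $\lambda_\Omega$ up to a bounded factor. In \cite{GL} Gardiner and Lakic proved that there is a universal constant $C_1$ such that
\begin{equation}\label{gl}
\lambda_\Omega(z)\le C_1\sup_{a,b,c\in\partial\Omega}\lambda_{\widehat\C\setminus\{a,b,c\}}(z)
\end{equation}
for every hyperbolic domain on the sphere $\widehat\C$. Here the boundary is taken in $\widehat\C$ and $a,b,c$ are distinct. They gave no value for $C_1$. Sugawa and Vuorinen \cite{SV} showed that one of the three points may be fixed at infinity, and obtained
\begin{equation}\label{sv}
\lambda_\Omega(z)\le C\,\sigma_\Omega(z)
\end{equation}
with $C=2C_0+\pi/2<10.33$. Betsakos \cite{Be} proved (\ref{sv}) with $C=8.27$ and showed that the best constant in (\ref{gl}) lies between $3.25$ and $8.27$. As far as we know, these bounds have not been improved, and the following question has remained open.

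\begin{question}\label{q}
What is the smallest constant $C$ for which {\rm(\ref{sv})} holds for all hyperbolic domains $\Omega\subset\C$ and all $z\in\Omega$? For which domains is it attained?
\end{question}

Our first theorem answers both parts.

\begin{theorem}\label{main}
Let $\Omega\subset\C$ be a hyperbolic domain. Then for every $z\in\Omega$,
\[
\lambda_\Omega(z)\le C_0\,\sigma_\Omega(z).
\]
Equality holds if and only if $\Omega$ is a disk with center $z$.
\end{theorem}

That the disk forces $C\ge C_0$ is the easy half, and we claim no novelty for it. The content of the theorem is that no domain, of any connectivity, needs a larger constant.

Gardiner and Lakic also introduced the \emph{Teichm\"uller density}
\[
\tau_\Omega(z)=\inf_V\|\bar\partial V\|_\infty .
\]
The infimum is over all continuous vector fields $V(w)\,\partial/\partial w$ on $\widehat\C$ that vanish outside $\Omega$, have a bounded distributional derivative $\bar\partial V$, and satisfy $V(z)=1$. It measures the least infinitesimal quasiconformal distortion needed to move $z$ while the boundary stays fixed. They proved that $\frac12\lambda_\Omega\le\tau_\Omega\le\lambda_\Omega$ (see \cite{GL} and also \cite{LM}). Thus Theorem \ref{main} gives $\tau_\Omega\le C_0\sigma_\Omega$, but a stronger inequality is true.

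\begin{theorem}\label{teich}
Let $\Omega\subset\C$ be a hyperbolic domain. Then for every $z\in\Omega$,
\[
\tau_\Omega(z)\le \frac{C_0}{2}\,\sigma_\Omega(z).
\]
Equality holds if and only if $\Omega$ is a disk with center $z$.
\end{theorem}

We record two consequences of Theorem \ref{main}. The first restates it in terms of omitted values.

\begin{corollary}\label{c1}
Let $K\subset\C\setminus\{0\}$ be a closed subset of $\C$ with at least two points. Suppose that for any two points $a,b\in K$ there is a holomorphic function $f$ in $\D$ that omits $a$ and $b$ and satisfies $f(0)=0$, $|f'(0)|\ge C_0$. Then there is a holomorphic function $g$ in $\D$ that omits all of $K$ and satisfies $g(0)=0$, $|g'(0)|\ge1$. The number $C_0$ cannot be replaced by a smaller one.
\end{corollary}

\begin{corollary}\label{c2}
Inequality {\rm(\ref{gl})} holds with $C_1=C_0$, even if the point $c\in\partial\Omega$ is prescribed.
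\end{corollary}

Hence the best constant in (\ref{gl}), where all three points are free, lies between $3.25$ and $4.38$. We do not determine it.

The proofs use the comparison of $F(\zeta)$ with $F(-\zeta)$ by the maximum principle. This idea goes back to Landau and Toeplitz \cite{LT} and was developed for the $n$-diameter in \cite{BMMPR}. We would like to apply it to $F=1/f$, where $f$ is a universal covering map of $\Omega$ with $f(0)=0$. But when $\Omega$ is multiply connected, $F$ has infinitely many poles and the argument fails. We therefore replace $\lambda_{a,b}$ by an algebraic minorant that is exact at the midpoint of $[a,b]$. When $\sigma_\Omega(0)\dist(0,\partial\Omega)$ is not small, the bound for this minorant survives the passage from $\Omega$ to its largest starlike subdomain, where the maximum principle does apply. In the remaining cases, $\partial\Omega$ is so concentrated that an explicit subdomain gives a strict inequality.

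Section \ref{section2} collects the known results that we need. Section \ref{section3} contains two estimates for the twice punctured plane. In Section \ref{section4} we construct the comparison domains, and in Section \ref{section5} we deduce the theorems and the corollaries.

\section{Preliminary results}\label{section2}

\subsection{The hyperbolic metric}

If $p:\Omega_1\to\Omega_2$ is a holomorphic covering of hyperbolic domains, then $\lambda_{\Omega_2}(p(z))|p'(z)|=\lambda_{\Omega_1}(z)$. If $G\subset\Omega$, then $\lambda_\Omega\le\lambda_G$ in $G$. In particular,
\begin{equation}\label{aff}
\lambda_{a,b}(z)=\frac{2}{|a-b|}\,\lambda_{-1,1}\Big(\frac{2z-a-b}{b-a}\Big).
\end{equation}
For $\beta>0$, the annulus
\[
A_\beta=\{w:e^{-\beta}<|w-1|<e^{\beta}\}
\]
is covered by a strip of width $2\beta$, and this gives
\begin{equation}\label{ann}
\lambda_{A_\beta}(0)=\frac{\pi}{4\beta}.
\end{equation}

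We need the following special case of Minda's reflection principle \cite[p.~241]{Mi}.

\begin{theorem}\label{refl}
Let $\Omega$ be a hyperbolic domain that contains an open half-plane $H$ and meets the line $\partial H$. Let $z^*$ denote the reflection of $z$ in $\partial H$. Then
\[
\lambda_\Omega(z^*)\le\lambda_\Omega(z),\qquad z\in\Omega\setminus\overline H .
\]
The inequality is strict unless $\Omega$ is symmetric about $\partial H$.
\end{theorem}

The next estimate is classical (see \cite{LVV}, \cite{He}, \cite{Je}, \cite{Mi}).

\begin{theorem}\label{hj}
For $w\in\C\setminus\{0,1\}$,
\[
\lambda_{0,1}(w)\ge\frac{1}{2|w|\big(C_0+\big|\log|w|\big|\big)},
\]
with equality at $w=-1$.
\end{theorem}

The map $w\mapsto(1+w)/(1-w)$ turns the equality $\lambda_{0,1}(-1)=1/(2C_0)$ into
\begin{equation}\label{zero}
\lambda_{-1,1}(0)=1/C_0 .
\end{equation}

\subsection{Logarithmic capacity}

We use three standard facts (see \cite[Section 5.2]{Ra}). If $X\subset\C$ is a nondegenerate continuum, the component of $\widehat\C\setminus X$ containing $\infty$ is the image of $\{|\zeta|>1\}$ under a conformal map of the form $(\capa X)\zeta+O(1)$. A segment of length $\ell$ has capacity $\ell/4$. If $P$ is a monic polynomial of degree $n$ and $Y$ is compact, then $\capa P^{-1}(Y)=(\capa Y)^{1/n}$.

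\subsection{The Teichm\"uller density}

A Lipschitz function $V$ on $\C$ that vanishes outside $\Omega$ and has $V(z)=1$ is admissible in the definition of $\tau_\Omega(z)$. Indeed, $V(w)=O(|w|)$, so the vector field vanishes at $\infty$. The following bounds are known in substance (compare \cite{GL}), and we include their short proofs.

\begin{lemma}\label{fields}
Let $\Omega\subset\C$ be a hyperbolic domain with $0\in\Omega$.
\begin{enumerate}
\item[\rm(i)] If $G$ is a simply connected domain with $0\in G\subset\Omega$, then $\tau_\Omega(0)\le\frac12\lambda_G(0)$.
\item[\rm(ii)] If $A_\beta\subset\Omega$, then $\tau_\Omega(0)\le1/(2\beta)$.
\item[\rm(iii)] $\tau_\D(0)=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f:\D\to G$ be conformal with $f(0)=0$. Put
\[
V(f(\zeta))=(1-|\zeta|)\,f'(\zeta)/f'(0),\qquad\zeta\in\D,
\]
and $V=0$ outside $G$. By Koebe's estimates for $f'$ and $f''/f'$, the gradient of $V$ is bounded in $G$ and $V(w)=O(\dist(w,\partial G))$. So $V$ is Lipschitz on $\C$. Moreover, $V(0)=1$ and $|\bar\partial V|=1/(2|f'(0)|)=\frac12\lambda_G(0)$ almost everywhere in $G$.

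(ii) Put $V(w)=(1-w)\big(1-\beta^{-1}\big|\log|w-1|\big|\big)$ in $A_\beta$ and $V=0$ elsewhere. Then $V$ is Lipschitz, $V(0)=1$, and $|\bar\partial V|=1/(2\beta)$ almost everywhere in $A_\beta$.

(iii) The upper bound follows from (i). If $V$ is admissible for $\D$, the Cauchy--Pompeiu formula gives
\[
1=|V(0)|\le\frac1\pi\iint_\D\frac{|\bar\partial V(w)|}{|w|}\,dA(w)\le2\|\bar\partial V\|_\infty .\qedhere
\]
\end{proof}

\section{Two estimates for the twice punctured plane}\label{section3}

Both estimates come from applying the reflection principle to a covering surface. Monotonicity arguments of this kind are standard (see \cite{Mi}, \cite{SoV}). The Schwarz--Christoffel map in the first proof is the one used by Eremenko \cite{Er} to compute the density of the complement of a square lattice at the center of a square.

\begin{lemma}\label{minor}
For distinct points $a,b,z\in\C$,
\[
C_0\,\lambda_{a,b}(z)\ge\frac{|a-b|^{1/2}}{\sqrt2\,|(z-a)(z-b)|^{3/4}} .
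\]
Equality holds if and only if $z=(a+b)/2$.
\end{lemma}

\begin{proof}
By (\ref{aff}) and (\ref{zero}), it suffices to show that the function
\[
w\mapsto\lambda_{-1,1}(w)\,|w^2-1|^{3/4}
\]
attains its minimum over $\C\setminus\{-1,1\}$ at $w=0$ and nowhere else.

Let $\Lambda=\Z+i\Z$ and $\rho=\lambda_{\C\setminus\Lambda}$. We first locate the minimum of $\rho$. The map $t\mapsto e^{2\pi it}$ is a covering of
\[
U=\C\setminus\big(\{0\}\cup\{e^{2\pi n}:n\in\Z\}\big)
\]
by $\C\setminus\Lambda$. Therefore
\[
\rho(x+iy)=2\pi r\,\lambda_U(re^{2\pi ix}),\qquad r=e^{-2\pi y}.
\]
Let $0\le\theta<\pi$ and $re^{i\theta}\in U$. Reflection in the line through $0$ and $e^{i(\theta+\pi)/2}$ takes $re^{i\theta}$ to $-r$. The open half-plane bounded by this line and containing $-r$ lies in $U$, and $U$ is not symmetric about the line. Theorem \ref{refl} gives $\lambda_U(-r)<\lambda_U(re^{i\theta})$. By symmetry about the real axis, this also holds for $-\pi<\theta<0$. Hence
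\[
\rho(\tfrac12+iy)\le\rho(x+iy),
\]
with strict inequality unless $x\in\frac12+\Z$. Since $\rho(x+iy)=\rho(y+ix)$, the same is true with the two coordinates interchanged. Thus $\rho$ attains its minimum exactly at the centers of the squares of $\Lambda$.

Now let $p$ map the triangle with vertices $0$, $1+i$, $1$ conformally onto a half-plane bounded by the real axis, sending these vertices to $-1$, $1$, $\infty$ respectively. By symmetry, $p((1+i)/2)=0$. Repeated reflections of the triangle tile the plane, and the set of vertices of the tiling is $\Lambda$. So $p$ extends to a covering $\C\setminus\Lambda\to\C\setminus\{-1,1\}$. The center of each square is the midpoint of a hypotenuse of the tiling, and hence is mapped to $0$.

The angles of the triangle at $0$ and $1+i$ equal $\pi/4$. The Schwarz--Christoffel formula therefore gives $|p'|=\gamma|p^2-1|^{3/4}$ for a constant $\gamma>0$. Consequently,
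\[
\rho(t)=\gamma\,\lambda_{-1,1}(p(t))\,|p(t)^2-1|^{3/4},
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{disk}
We have $\sigma_\D(0)=1/C_0$.
\end{lemma}

\begin{proof}
Let $a\neq b$ and $|a|=|b|=1$. The affine map in (\ref{aff}) sends $0$ to a point equidistant from $-1$ and $1$. We write this point as $i\sinh\eta$ with $\eta\in\mathbb R$. Its distance from $\pm1$ is $\cosh\eta=2/|a-b|$, and so
\[
\lambda_{a,b}(0)=\lambda_{-1,1}(i\sinh\eta)\cosh\eta .
\]
The sine function is a covering of $\C\setminus\{-1,1\}$ by $W=\C\setminus(\frac\pi2+\pi\Z)$. Hence $\lambda_{a,b}(0)=\lambda_W(i\eta)$.

By symmetry we may take $\eta\ge0$. For $\eta>0$, Theorem \ref{refl} with $H=\{\operatorname{Im}t>\eta/2\}$ gives $\lambda_W(i\eta)\le\lambda_W(0)$. Finally, $\lambda_W(0)=1/C_0$ by (\ref{zero}), and $\eta=0$ occurs for $b=-a$.
\end{proof}

\section{Three comparison domains}\label{section4}

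Throughout this section, $\Omega\subset\C$ is a hyperbolic domain such that
\begin{equation}\label{norm}
0\in\Omega,\qquad\dist(0,\partial\Omega)=1,\qquad1\in\partial\Omega .
\end{equation}
We set
\[
s=C_0\,\sigma_\Omega(0),\qquad E=\{0\}\cup\{1/a:a\in\partial\Omega\}.
\]
Then $0<s<\infty$, and $E$ is a compact subset of $\overline\D$ containing $0$ and $1$. We also put
\[
m(u,v)=\tfrac14|uv|\,|u-v|^2,\qquad
\beta=\inf_{b\in\partial\Omega\setminus\{1\}}\big|\log|b-1|\big| .
\]
The number $\beta$ is finite because $\Omega$ is hyperbolic. The next lemma expresses the information in $s$ in three ways.

\begin{lemma}\label{info}
With this notation, the following hold.
\begin{enumerate}
\item[\rm(i)] $m(u,v)\le s^4$ for all $u,v\in E$. If equality holds, then $v=-u$ and $|u|=s$.
\item[\rm(ii)] $|v(1-v)|\le4s^4$ for all $v\in E$.
\item[\rm(iii)] $\beta s\ge C_0(\frac12-s)$.
\end{enumerate}
\end{lemma}

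\begin{proof}
(i) We may assume that $u=1/a$ and $v=1/b$ for distinct $a,b\in\partial\Omega$, since otherwise $m(u,v)=0$. By Lemma \ref{minor},
\[
s^4\ge\big(C_0\lambda_{a,b}(0)\big)^4\ge\frac{|a-b|^2}{4|ab|^3}=m(u,v).
\]
Equality forces $a+b=0$. Then $v=-u$ and $m(u,v)=|u|^4$.

(ii) We may assume that $v=1/b$ with $b\in\partial\Omega\setminus\{1\}$. The M\"obius map
\[
T(z)=\frac{v(1-z)}{1-vz}
\]
sends $1,b,\infty$ to $0,\infty,1$. It satisfies $T(0)=v$ and $T'(0)=v(v-1)$. Applying Lemma \ref{minor} to $\lambda_{0,1}(v)$, we get
\[
s\ge C_0\lambda_{1,b}(0)=C_0|v(1-v)|\,\lambda_{0,1}(v)\ge\frac{|v(1-v)|^{1/4}}{\sqrt2}.
\]

(iii) Let $b\in\partial\Omega\setminus\{1\}$ and $w=1/(1-b)$. The map $z\mapsto(z-1)/(b-1)$ and Theorem \ref{hj} give
\[
\lambda_{1,b}(0)=|w|\,\lambda_{0,1}(w)\ge\frac{1}{2\big(C_0+\big|\log|b-1|\big|\big)} .
\]
Taking the supremum over $b$, we obtain $s\ge C_0/(2(C_0+\beta))$, which is (iii).
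\end{proof}

We now distinguish three ranges of $s$. The first contains the extremal case.

\begin{lemma}\label{star}
Suppose that $s\ge\frac12$, and let $G=\{z:[0,z]\subset\Omega\}$. Then $G$ is a simply connected domain with $0\in G\subset\Omega$, and
\[
\lambda_G(0)\le s .
\]
If equality holds, then $\Omega=\D$.
\end{lemma}

\begin{proof}
Let $E^*=\{tu:u\in E,\ 0\le t\le1\}$. This is a compact subset of $\overline\D$, and $z\mapsto1/z$ maps $G$ onto $\widehat\C\setminus E^*$. So $G$ is open. It is starlike with respect to $0$, and hence simply connected.

We claim that
\begin{equation}\label{hull}
m(u,v)\le s^4\qquad\text{for all }u,v\in E^*,
\end{equation}
and that equality in (\ref{hull}) implies $u,v\in E$.

Fix $u,v\in\overline\D\setminus\{0\}$ and consider the polynomial $\varphi(t)=m(u,tv)$ on $[0,1]$. Suppose that $t\in(0,1)$ is a critical point of $\varphi$, and write $w=tv/u$ and $r=|w|$. Then $\varphi(t)=\frac14|u|^4r|1-w|^2$, and
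\[
0=t\varphi'(t)=\tfrac14|u|^4r\,\big(1-4\operatorname{Re}w+3r^2\big)
=\tfrac14|u|^4r\,\big(2|1-w|^2+r^2-1\big).
\]
Thus $|1-w|^2=(1-r^2)/2$, and therefore
\begin{equation}\label{crit}
\varphi(t)=\frac{|u|^4\,r(1-r^2)}{8}\le\frac{1}{12\sqrt3}<\frac1{16}\le s^4 .
\end{equation}
Since $\varphi(0)=0$, it follows that
\[
m(u,tv)\le\max\{m(u,v),s^4\},\qquad u,v\in\overline\D,\quad0\le t\le1 .
\]
We apply this in each of the two variables of the symmetric function $m$. Together with Lemma \ref{info}(i), this proves (\ref{hull}).

Suppose next that $u,v\in E^*$ and $m(u,v)=s^4$. Write $v=t_0v_0$ with $v_0\in E$ and $0<t_0\le1$. By (\ref{hull}), the function $t\mapsto m(u,tv_0)$ attains its maximum $s^4$ over $[0,1]$ at $t_0$. By (\ref{crit}), $t_0$ is not an interior point. So $v\in E$, and likewise $u\in E$. The claim is proved.

Now let $f:\D\to G$ be conformal with $f(0)=0$ and $f'(0)>0$, and set $\mu=\lambda_G(0)=1/f'(0)$. The function $F=1/f$ maps $\D$ conformally onto $\widehat\C\setminus E^*$. Its only pole is at $0$, where $F(\zeta)=\mu/\zeta+O(1)$. Hence
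\[
Q(\zeta)=\tfrac14\,\zeta^4F(\zeta)F(-\zeta)\big(F(\zeta)-F(-\zeta)\big)^2
\]
is holomorphic in $\D$, with $Q(0)=-\mu^4$. As $|\zeta|\to1$, all limit points of $F(\zeta)$ and $F(-\zeta)$ lie in $E^*$. So (\ref{hull}) gives $\limsup_{|\zeta|\to1}|Q(\zeta)|\le s^4$. By the maximum principle, $\mu\le s$.

Finally, suppose that $\mu=s$. Then $Q$ is constant, so every limit point $(u,v)$ of $(F(\zeta),F(-\zeta))$ as $|\zeta|\to1$ satisfies $m(u,v)=s^4$. By the claim and Lemma \ref{info}(i), $u\in E$ and $|u|=s$. The function $\zeta F(\zeta)$ is holomorphic and has no zeros in $\D$, and its modulus tends to $s$ at the boundary. It is therefore constant, and $G$ is a disk centered at $0$. Since every limit point $u$ lies in $E$, we also have $\partial G\subset\partial\Omega$. As $\Omega$ is connected, $\Omega=G$. By (\ref{norm}), $\Omega=\D$.
\end{proof}

In the second range, $E$ is confined to the two ovals of a lemniscate, which we join by a segment.

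\begin{lemma}\label{lemn}
Suppose that $0.275\le s<\frac12$. Then there is a simply connected domain $G$ with $0\in G\subset\Omega$ and
\[
\lambda_G(0)=\frac{1+16s^4}{4}<s .
\]
\end{lemma}

\begin{proof}
Let $k=16s^4$, so that $0<k<1$. Put
\[
Y=\{y:|y|\le k\}\cup[-1,0],\qquad
X=\{x:|x^2-1|\le k\}\cup[-1,1].
\]
The map $y\mapsto y+k^2/y$ takes the complement of $Y$ conformally onto the complement of the segment $[-1-k^2,2k]$. Thus $\capa Y=(1+k)^2/4$. Since $X$ is the preimage of $Y$ under $x\mapsto x^2-1$, we get
\[
\capa X=(1+k)/2 .
\]
Each component of $\{|x^2-1|\le k\}$ contains $1$ or $-1$, so $X$ is a continuum. By Lemma \ref{info}(ii), $2v-1\in X$ for every $v\in E$.

Let $G$ be the preimage, under $z\mapsto2/z-1$, of the component of $\widehat\C\setminus X$ containing $\infty$. Then $G$ is a simply connected domain that contains $0$ and misses $\partial\Omega\cup\{\infty\}$. Hence $G\subset\Omega$, and
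\[
\lambda_G(0)=\tfrac12\capa X=\frac{1+16s^4}{4}.
\]
It remains to observe that
\[
1+16s^4-4s=(2s-1)(8s^3+4s^2+2s-1).
\]
The first factor is negative. The second is increasing in $s$ and equals $0.018875$ at $s=0.275$.
\end{proof}

In the last range we use the annulus of Beardon and Pommerenke \cite{BP}.

\begin{lemma}\label{ring}
Suppose that $s<0.275$. Then $\beta s>1$ and $A_\beta\subset\Omega$.
\end{lemma}

\begin{proof}
If $s\le0.27$, Lemma \ref{info}(iii) gives $\beta s\ge4.37\cdot0.23>1$.

Suppose that $0.27<s<0.275$. Let $b\in\partial\Omega\setminus\{1\}$ and $v=1/b$. Denote by $p$ the smaller and by $q$ the larger of the numbers $|v|$ and $|1-v|$. Since $|b-1|=|1-v|/|v|$, we have
\[
\big|\log|b-1|\big|=\log(q/p).
\]
By Lemma \ref{info}(ii), $pq\le4s^4<0.023$, and in particular $p<\frac12$. The triangle inequality gives $q\ge1-p$, so $p(1-p)<0.023$. It follows that $p<0.024$ and $q>0.976$. Therefore
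\[
\frac qp=\frac{q^2}{pq}>\frac{0.976^2}{0.023}>41.4>e^{3.72}.
\]
Thus $\beta\ge3.72$ and $\beta s>3.72\cdot0.27>1$.

In both cases $\beta>0$. The annulus $A_\beta$ is connected, contains $0$ and misses $\partial\Omega$. Hence it lies in $\Omega$.
\end{proof}

\section{Proofs of the theorems and the corollaries}\label{section5}

\begin{proof}[Proof of Theorems \ref{main} and \ref{teich}]
Under a similarity of the plane, $\lambda_\Omega$, $\tau_\Omega$ and $\sigma_\Omega$ are multiplied by the same factor. So we may assume that $z=0$ and that (\ref{norm}) holds. With $s=C_0\sigma_\Omega(0)$, we must prove that
\begin{equation}\label{goal}
\lambda_\Omega(0)\le s,\qquad\tau_\Omega(0)\le s/2,
\end{equation}
and that equality holds in either one exactly when $\Omega=\D$.

If $s<0.275$, then Lemma \ref{ring}, formula (\ref{ann}) and Lemma \ref{fields}(ii) give
\[
\lambda_\Omega(0)\le\frac{\pi}{4\beta}<\frac{\pi s}{4}<s,\qquad
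\tau_\Omega(0)\le\frac1{2\beta}<\frac s2 .
\]

If $s\ge0.275$, let $G$ be the simply connected domain of Lemma \ref{lemn} when $s<\frac12$, and that of Lemma \ref{star} when $s\ge\frac12$. By monotonicity and Lemma \ref{fields}(i),
\[
\lambda_\Omega(0)\le\lambda_G(0)\le s,\qquad
\tau_\Omega(0)\le\tfrac12\lambda_G(0)\le s/2 .
\]
This proves (\ref{goal}) in all cases.

Equality in either part of (\ref{goal}) forces $s\ge0.275$ and $\lambda_G(0)=s$. Lemma \ref{lemn} then shows that $s\ge\frac12$, and Lemma \ref{star} shows that $\Omega=\D$.

Conversely, let $\Omega=\D$. Then $s=1$ by Lemma \ref{disk}. Also $\lambda_\D(0)=1$, and $\tau_\D(0)=\frac12$ by Lemma \ref{fields}(iii). So both parts of (\ref{goal}) are equalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $\Omega$ be the component of $\C\setminus K$ containing $0$. It is hyperbolic and $\partial\Omega\subset K$. By the hypothesis and the Schwarz--Pick lemma, $\sigma_\Omega(0)\le1/C_0$. Theorem \ref{main} gives $\lambda_\Omega(0)\le1$. Hence a universal covering map $g:\D\to\Omega$ with $g(0)=0$ has the required properties.

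For the last assertion, let $K=\{|z|=r\}$ with $0<r<1$. By Lemma \ref{disk}, any two points of $K$ are omitted by a covering map $f$ with $f(0)=0$ and $|f'(0)|\ge rC_0$. On the other hand, a function $g$ with $g(0)=0$ that omits $K$ satisfies $|g'(0)|\le r<1$, by the Schwarz lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The ratio of the two sides of (\ref{gl}) is invariant under M\"obius maps. Send the prescribed boundary point $c$ to $\infty$ and apply Theorem \ref{main}.
\end{proof}

\end{document}
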